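\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\dub}{dub}
\newcommand{\as}{\alpha^{\ast}}
\newcommand{\ds}{d^{\ast}}
\newcommand{\ph}{\varphi}
\newcommand{\LSL}{\ensuremath{\mathit{LSL}}}
\newcommand{\RSR}{\ensuremath{\mathit{RSR}}}
\newcommand{\LSR}{\ensuremath{\mathit{LSR}}}
\newcommand{\RSL}{\ensuremath{\mathit{RSL}}}
\newcommand{\LRL}{\ensuremath{\mathit{LRL}}}
\newcommand{\RLR}{\ensuremath{\mathit{RLR}}}
\let\geq\geqslant
\let\leq\leqslant

\begin{document}

\title{A Short Proof for the Cost of Bounded Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $\dub(d)$ be the worst-case detour of a forward-moving car with
  unit turning radius between two configurations at distance~$d$.  Kim
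  and Cheong proved that $\dub$ falls from $7\pi/3$ at $d=0$, through
  $5\pi/2-\sqrt2$ at $d=\sqrt2$, to $2\pi$ at $\ds=1.5874\ldots$, and
  then stays constant.  We give a short proof of their theorem.  For
  each $d<2$ we compare all pairs of configurations with a single
  one-parameter family, along which one path length rises and another
  falls.  The value of $\dub(d)$ is read off where the two meet.  The
  comparison takes only the parallelogram law and a rotation of the
  final heading.
\end{abstract}

\section{Introduction}

A vehicle that cannot turn on the spot has to make detours, and a basic
question in \emph{motion planning} is how long they can be.  We
consider this question for the simplest model of a car; see
LaValle~\cite{lavalle} for background.

\paragraph{Robot model (Dubins car).}
A \emph{configuration} is a point of the plane together with a
heading.  A \emph{path} is a unit-speed curve whose heading is a
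$1$-Lipschitz function of arc length.  Thus the car never reverses,
and its tightest turn has radius one.

\medskip

Writing $\ell(\sigma,\sigma')$ for the length of a shortest path from
configuration $\sigma$ to configuration $\sigma'$, the \emph{Dubins
  cost function} is
\begin{equation}
  \label{eq:dub}
  \dub(d)=\sup\{\ell(\sigma,\sigma')-d \mid
  \text{the locations of $\sigma$ and $\sigma'$ are at distance $d$}\}.
\end{equation}

Dubins~\cite{dubins} reduced the search for a shortest path to six
candidates.  Bounds on $\dub$ enter the analysis of algorithms that
route the car through many points, such as that of Lee et
al.~\cite{lee}.  Savla et al.~\cite{savla} obtained
$\dub(d)\leq2.658\pi$ and conjectured that $7\pi/3$ is the right
constant.  Kim and Cheong~\cite{kc} confirmed this and determined the
whole function.  Their proof, the only one we know, has twenty-six
lemmas in its arXiv version.  It describes three regions in the square
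of headings, and uses Lagrange multipliers three times to exclude
unwanted extrema.

\paragraph{Results.}
We reprove the theorem of Kim and Cheong in full
(Theorem~\ref{thm:main}), including monotonicity, the worst-case
configurations, and the range of distances where the
supremum~\eqref{eq:dub} is not attained.  The only result we quote is
Dubins' theorem, and only the lower bounds need it.

Much of the setting comes from~\cite{kc}: the division into three
cases, the use of the half-sum and half-difference of the headings,
the lengths of the three-arc paths, the worst cases themselves, and
the idea of turning the final heading in case~B.  The bound in case~C
is credited there to the master's thesis of Janghwan Kim.
Formula~\eqref{eq:df} is a form of the derivative computed by Goaoc et
al.~\cite{gkl}.  A frame that bisects the two headings, like ours, is
used by Patsko and Fedotov~\cite{pf} to describe reachable sets.

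The simplification has three sources.  First, in the bisecting frame
the regions are cut out by two disks, and one curve of configurations
contains the answer on both sides of $d=\sqrt2$.  Second, the
parallelogram law replaces the optimization over case~A.  Third, one
radial contraction gives both the monotonicity beyond $\sqrt2$ and the
range $d\geq2$.

Section~\ref{sec:prelim} computes the path lengths, and
Section~\ref{sec:overview} derives the theorem from lemmas that are
proved in Sections~\ref{sec:c} to~\ref{sec:b}.  A short appendix
treats the two breakpoints.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notations.}
We identify the plane with $\mathbb C$.  After a rigid motion, the car
starts at~$0$ with heading $\ph\in[0,\pi]$ and ends at a point~$z$ with
heading~$-\ph$.  We call $(\ph,z)$ a \emph{pair}, denote the length of
its shortest path by $\ell=\ell(\ph,z)$, and always write
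\[
  z=x+iy=de^{i\omega},\qquad s=\sin\ph,\qquad c=\cos\ph .
\]

\paragraph{Symmetries.}
Running through the headings of a path backwards and negating them
shows that $\ell(\ph,z)=\ell(\ph,\bar z)$.  So \emph{we assume $y\geq0$
  throughout}.  Reflection in the imaginary axis takes $(\ph,z)$ to its
\emph{mirror image} $(\pi-\ph,-\bar z)$.  It preserves $\ell$ and~$y$,
and exchanges left and right turns.  It therefore suffices to study
\emph{normalized} pairs, those with $\ph\leq\pi/2$.

\paragraph{Dubins paths.}
Let $L$ and $R$ stand for left and right arcs of radius one, and $S$
for a segment.  Dubins~\cite{dubins} proved that a shortest path
always exists and has one of the types \LSL, \RSR, \LSR, \RSL, \LRL,
\RLR.  Pieces may have length zero, all arcs are shorter than~$2\pi$,
and in the last two types the middle arc is longer than~$\pi$.  By
``the path'' of a type we mean the one satisfying these conditions.

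\paragraph{Distances between centers.}
The left and right turning circles have centers $\pm ie^{i\ph}$ at the
start and $z\pm ie^{-i\ph}$ at the end.  The vector from a starting
center to a final center is thus
\[
  z+2s\ \ (L\text{ to }L),\qquad z-2s\ \ (R\text{ to }R),\qquad
  z-2ic\ \ (L\text{ to }R),\qquad z+2ic\ \ (R\text{ to }L).
\]
Let $D_\pm$ be the open disk of radius two around $\pm2ic$.  The
\LSR-path exists exactly if $z\notin D_+$, and the \RSL-path exactly if
$z\notin D_-$.  Both disks have the points $\pm2s$ on their boundary,
and
\begin{equation}
  \label{eq:disks}
  |z\mp2ic|^2-4=d^2-4s^2\mp4cy .
\end{equation}
In particular, a normalized pair with $z\in D_-$ has $z\in D_+$ and
$d<2s$.

\paragraph{Paths with three arcs.}
Whenever $|z\pm2s|\leq4$, we define $a,b\in[0,\pi/2]$,
$\nu\in[0,\pi]$, and two functions $g,h$ by
\[
  z+2s=4e^{i\nu}\sin a,\qquad |z-2s|=4\sin b,\qquad
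  g=2\pi-2\ph-4a,\qquad h=2\ph-4b .
\]
An \LRL-path that switches at the headings $\theta_1$ and $\theta_2$
has $z+2s=2i(e^{i\theta_2}-e^{i\theta_1})$.  The solution with a long
middle arc is $\theta_{1,2}=\nu\pm(\pi-a)$, so the three arcs are
\begin{equation}
  \label{eq:arcs}
  \pi-\ph-a+\nu,\qquad 2\pi-2a,\qquad \pi-\ph-a-\nu,
\end{equation}
the outer two taken modulo~$2\pi$.  We also note that
\begin{equation}
  \label{eq:chord}
  |z-2ic|^2-4=16\sin a\,\bigl(\sin a-\sin(\nu+\ph)\bigr).
\end{equation}

\begin{lemma}
  \label{lem:ccc}
  If $z\in D_+$, then $\nu+\ph<\pi-a$ and the \LRL-path has length
  $2\pi+g$.  If $z\in D_-$, then the \RLR-path has length $2\pi+h$.
\end{lemma}
\begin{proof}
  For $z\in D_+$, \eqref{eq:chord} gives $0<\sin a<\sin(\nu+\ph)$, and
  hence $\nu+\ph<\pi-a$.  So the numbers~\eqref{eq:arcs} lie in
  $(0,2\pi)$, and their sum is $2\pi+g$.  The second claim is the
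  first one for the mirror image.
\end{proof}

\paragraph{Paths with an outer tangent.}
The segments of the \LSL-path and the \RSR-path are the vectors $z+2s$
and $z-2s$.  If $\arg(z+2s)\in[\ph,\pi]$ or $z+2s=0$, we can insert the
segment into the left arc from heading $\ph$ to heading $2\pi-\ph$, and
find
\begin{equation}
  \label{eq:lsl}
  \ell\leq2\pi-2\ph+|z+2s|\leq d+2\pi .
\end{equation}

\begin{lemma}
  \label{lem:outer}
  For a normalized pair with $z\in D_+$ and $\nu<\ph$, the \LSL-path
  has length at least $2\pi+g$, and the \RSR-path has length at least
  $2\pi+2\ph+|z-2s|$.
\end{lemma}
\begin{proof}
  The heading of the \LSL-path must rise from $\ph$ through
  $\nu+2\pi$, so the path turns by at least $4\pi-2\ph\geq2\pi+g$.  The
  disk $D_+$ lies to the left of its tangent at $2s$, which has
  direction~$\ph$.  Hence $\arg(z-2s)\in(\ph,\pi]$, and the \RSR-path
  turns by at least $2\pi+2\ph$.
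\end{proof}

\paragraph{Paths with an inner tangent.}
For $z\notin D_-$, there are unique $p\geq0$ and $\zeta\in[-\pi,\pi)$
with
\begin{equation}
  \label{eq:rsl}
  z+2ic=e^{-i\zeta}(p+2i),\qquad\text{and we put}\qquad f=2\zeta+p .
\end{equation}
The segment of the \RSL-path has length $p$ and direction~$-\zeta$.  If
$|\zeta|\leq\ph$, then arcs of lengths $\ph+\zeta$ and $2\pi-\ph+\zeta$
complete this segment to a path of length $2\pi+f$.
From~\eqref{eq:rsl} we read off
\begin{equation}
  \label{eq:parts}
  y+2c=2\cos\zeta-p\sin\zeta,\qquad
  x\sin\zeta+(y+2c)\cos\zeta=2,\qquad
  p=d\cos(\omega+\zeta)-2c\sin\zeta .
\end{equation}
For normalized pairs, $\zeta=\arcsin(2/|z+2ic|)-\arg(z+2ic)$.  So $f$
is continuous, and it is smooth where $|z+2ic|>2$.
Differentiating~\eqref{eq:rsl} along any motion gives
$f'=\operatorname{Re}\bigl(e^{i\zeta}(z+2ic)'\bigr)$.  Thus $f$ has the
unit gradient $e^{-i\zeta}$ as a function of~$z$, and
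\begin{equation}
  \label{eq:df}
  \frac{\partial f}{\partial\ph}=2s\sin\zeta,\qquad
  \frac{\partial f}{\partial\omega}=-d\sin(\omega+\zeta),\qquad
  \frac{\partial f}{\partial d}=\cos(\omega+\zeta).
\end{equation}

\begin{lemma}
  \label{lem:rsl}
  Let $\ph\in[0,\pi]$ and $z\notin D_-$.
  \begin{itemize}
  \item[(i)] If $\zeta\leq0$, then $f\leq d$ and $\ell\leq d+2\pi$.
  \item[(ii)] If $\zeta>0$, then $x>0$, $y<2-2c$, $\ell\leq2\pi+f$,
    and $\zeta\leq\ph$.  The last inequality is strict if $y>0$.
  \end{itemize}
\end{lemma}
\begin{proof}
  (i) By~\eqref{eq:parts}, $f\leq d+2(\zeta-c\sin\zeta)\leq d$.  If
  $\zeta\geq-\ph$, then $\ell\leq2\pi+f$ and we are done.  Let
  $\zeta<-\ph$.  The point $z$ lies on the ray
  $\{-2ic+e^{-i\zeta}(t+2i)\mid t\geq0\}$, which avoids~$D_-$ and
  starts at height $2\cos\zeta-2c<0$.  Hence $\sin\zeta<0$, and the ray
  meets the real axis at a point $x_1$ no later than at~$z$.  We have
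  $x_1\sin\zeta=2-2c\cos\zeta>0$ and $x_1\notin D_-$, so $x_1\leq-2s$.
  Thus $z+2s$ is a non-negative combination of $-1$ and $e^{-i\zeta}$,
  and~\eqref{eq:lsl} applies.

  (ii) The first equation of~\eqref{eq:parts} gives
  $2c\leq y+2c\leq2\cos\zeta<2$.  This proves the claims about $y$
  and~$\zeta$, and with them $\ell\leq2\pi+f$.  Since $|y+2c|\leq2$,
  the second equation gives $x>0$.
\end{proof}

\section{The overall proof}
\label{sec:overview}

A normalized pair is in \emph{case~A} if $z\in D_-$, in \emph{case~B}
if $z\in D_+\setminus D_-$, and in \emph{case~C} if $z\notin D_+$.  In
case~C we always have $\ell\leq d+2\pi$ (Lemma~\ref{lem:c}).  By
Lemmas~\ref{lem:ccc} and~\ref{lem:rsl}, a normalized pair with
$\ell>d+2\pi$ therefore satisfies
\begin{equation}
  \label{eq:cases}
  \ell\leq2\pi+\min\{g,h\}\ \text{ in case~A,}\qquad\text{or}\qquad
  \ell\leq2\pi+\min\{f,g\}\ \text{ in case~B.}
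\end{equation}

\paragraph{The comparison curve.}
Fix $0\leq d<2$ and let $\as=\arcsin(d/2)$.  For $0\leq\ph\leq\pi/2$ we
define a point $z_d(\ph)$ of modulus~$d$ and a number $u(\ph)$ as
follows.
\begin{itemize}
\item For $\ph\leq\as$, the point $z_d(\ph)$ has $x\geq0$ and
  $y=(d^2-4s^2)/(4c)$, so that it lies on $\partial D_+$.  We put
  $u(\ph)=\max\{d,f\}$.
\item For $\ph\geq\as$, we put $z_d(\ph)=d$ and $u(\ph)=h$.
\end{itemize}
Here $f$ and $h$ are evaluated at $(\ph,z_d(\ph))$.  The definitions
agree at $\ph=\as$, where $z=2s$ and $f=h=2\ph\geq d$.  Let $v(\ph)$ be
the value of $g$ at $(\ph,z_d(\ph))$.

Lemma~\ref{lem:curve} shows that $u$ is non-decreasing, that $v$ is
strictly decreasing, and that they agree at exactly one
angle~$\ph_d$.  We set
\[
  \tau(d)=u(\ph_d)=v(\ph_d),\qquad e(d)=\tau(d)-d\geq0 .
\]
It follows that for every $\ph\in[0,\pi/2]$,
\begin{equation}
  \label{eq:sandwich}
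  \min\{u(\ph),v(\ph)\}\leq\tau(d)\leq\max\{u(\ph),v(\ph)\}.
\end{equation}
By the same lemma, $\tau$ is continuous, $\tau(0)=\pi/3$,
$\tau(\sqrt2)=\pi/2$, and $\ph_d-\as$ has the sign of $\sqrt2-d$.

\begin{proposition}
  \label{prop:value}
  For $0\leq d<2$ we have $\dub(d)=2\pi+e(d)$.  The supremum fails to
  be attained exactly when $d\geq\sqrt2$ and $e(d)>0$.
\end{proposition}
\begin{proof}
  Consider a normalized pair with $\ell>d+2\pi$.  By~\eqref{eq:cases}
  and Lemmas~\ref{lem:a-upper} and~\ref{lem:b-upper}, we have
  $\ell\leq2\pi+\tau(d)$, with strict inequality if $d\geq\sqrt2$.  The
  value $2\pi+\tau(d)$ is attained if $e(d)=0$ (Lemma~\ref{lem:c}) or
  $d<\sqrt2$ (Lemma~\ref{lem:a-lower}), and otherwise it is approached
  (Lemma~\ref{lem:b-lower}).
\end{proof}

\begin{proposition}
  \label{prop:monotone}
  There is a number $\ds$ with $1.5874<\ds<1.5875$ such that $e$ is
  strictly decreasing on $[0,\ds]$ and zero on $[\ds,2)$.
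\end{proposition}
\begin{proof}
  If $d>0$ and $e(d)>0$, then $e(d-\varepsilon)>e(d)$ for all small
  $\varepsilon>0$.  For $d\leq\sqrt2$ this is
  Lemma~\ref{lem:a-monotone}, and for $d>\sqrt2$ it is
  Lemma~\ref{lem:b-monotone} applied to $(\ph_d,z_d(\ph_d))$.  So if
  $d_1<d_2$ and $e(d_2)>0$, the continuous function $e$ can take its
  maximum over $[d_1,d_2]$ only at~$d_1$.  Hence $e$ decreases strictly
  until it reaches zero, and then stays there.  To locate this point we
  apply~\eqref{eq:sandwich} at two points of the curve, which is done
  in the appendix.
\end{proof}

\paragraph{The case $d\geq2$.}
This range reduces to the previous one.

\begin{proposition}
  \label{prop:large}
  For $d\geq2$ we have $\dub(d)=2\pi$, and the supremum is attained.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:c} we only have to exclude a normalized pair with
  $\ell>d+2\pi$.  Case~A requires $d<2s$, so such a pair is in case~B
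  and has $\min\{f,g\}>d$.  As $D_+\neq D_-$, we have $2s<2$.
  Lemma~\ref{lem:b-monotone} now gives $e(d_1)>0$ for all
  $d_1\in(2s,2)$, contradicting Proposition~\ref{prop:monotone}.
\end{proof}

\paragraph{Main result.}
Kim and Cheong measure the headings from the direction of~$z$, as
$\alpha=\ph-\omega$ and $\beta=2\pi-\ph-\omega$.  They write $\dub_A$
and $\dub_B$ for the supremum~\eqref{eq:dub} restricted to the pairs in
the triangle $0\leq\alpha\leq\beta\leq2\pi-\alpha$ that have neither an
\LSR- nor an \RSL-path, or only the \RSL-path, respectively.  The pairs
of Lemmas~\ref{lem:a-lower} and~\ref{lem:b-lower} have
$0\leq\omega\leq\ph\leq\pi/2$, so they belong to the first and the
second of these sets.  The three propositions thus give:

\begin{theorem}[Kim and Cheong]
  \label{thm:main}
  The function $\dub$ is continuous, strictly decreasing on $[0,\ds]$,
  and has the breakpoints $\sqrt2$ and $\ds=1.5874\ldots$\,:
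  \begin{itemize}
  \item for $0\leq d<\sqrt2$, we have
    $\dub(d)=\dub_A(d)\leq\dub_A(0)=7\pi/3$;
  \item for $\sqrt2\leq d<\ds$, we have
    $\dub(d)=\dub_B(d)\leq\dub_B(\sqrt2)=5\pi/2-\sqrt2$;
  \item for $d\geq\ds$, we have $\dub(d)=2\pi$.
  \end{itemize}
  The supremum~\eqref{eq:dub} is attained in the first and third
  range, and nowhere in the second.
\end{theorem}

The appendix also checks that the graph has a corner at each
breakpoint.

\section{Case C}
\label{sec:c}

\begin{lemma}
  \label{lem:c}
  In case~C we have $\ell\leq d+2\pi$.  For every $d>0$, equality holds
  for the pair $(0,-d)$.
\end{lemma}
\begin{proof}
  The point $z$ lies in neither disk, and the same holds for the mirror
  image.  One of the two pairs has $x\leq0$.  By Lemma~\ref{lem:rsl},
  that pair has $\zeta\leq0$, and so $\ell\leq d+2\pi$.

  The pair $(0,-d)$ is symmetric in the real axis, so three path types
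  have to be checked.  The \LSL-path has length $d+2\pi$.  The
  \RSL-path has $p=d$ and $\zeta=-2\arctan(d/2)$, so both its arcs have
  length $2\pi+\zeta>\pi$.  The \LRL-path exists only for $d\leq4$, and
  by~\eqref{eq:arcs} with $\nu=\pi$ its length is
  $6\pi-4a\geq4\pi>d+2\pi$.
\end{proof}

\section{The comparison curve for $0\leq d<2$}
\label{sec:curve}

For $\ph\leq\as$, the point $z_d(\ph)$ has height $y=c-(4-d^2)/(4c)$,
which falls from $d^2/4$ to $0$ as $\ph$ grows.  So along the whole
curve, $x$ is non-decreasing and $\omega\in[0,\pi/2)$ is non-increasing.
(For $d=0$ we take $\omega=0$.)

\begin{lemma}
  \label{lem:curve}
  The function $u$ is non-decreasing, $v$ is strictly decreasing, and
  they agree at a unique angle~$\ph_d$.  The difference $\ph_d-\as$ has
  the sign of $\sqrt2-d$, and $\ph_d<\pi/2$ for $d>0$.  The function
  $\tau$ is continuous, with $\tau(0)=\pi/3$ and $\tau(\sqrt2)=\pi/2$.
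\end{lemma}
\begin{proof}
  Since $|z+2s|^2=d^2+4s^2+4sx$ is non-decreasing, $v$ is strictly
  decreasing.  For $\ph<\as$, wherever $f>d$ we have $0<\zeta\leq\ph$
  by Lemma~\ref{lem:rsl}, and then $f$ increases along the curve
  by~\eqref{eq:df}.  For $\ph>\as$ we have $\sin b=(2s-d)/4<s$, and so
  $u'=2-2c/\cos b>0$.

  At $\ph=0$, Lemma~\ref{lem:rsl} gives $f\leq d$, so
  $u=d<2\pi-4\arcsin(d/4)=v$.  At $\ph=\pi/2$ we have
  $u=\pi-4b\geq\pi-4a=v$.  Equality holds only for $d=0$, where
  $a=b=\pi/6$.  So there is a unique crossing, and it depends
  continuously on~$d$ because $u$ and $v$ are continuous in $(d,\ph)$.
  Finally, $u(\as)=2\as$ and $v(\as)=2\pi-6\as$, and $v(\as)-u(\as)$
  has the sign of $\pi/4-\as$, that is, of $\sqrt2-d$.
\end{proof}

\begin{lemma}
  \label{lem:near}
  At every point of the curve, $|u-2\ph|\leq4b$.  For $\ph\leq\as$ we
  even have $|u-2\ph|\leq|z-2s|$, and also $x\geq2s$.
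\end{lemma}
\begin{proof}
  For $\ph\geq\as$ we have $u=2\ph-4b$.  Let $\ph\leq\as$.  Then
  $x^2-4s^2=y(4c-y)\geq0$, so by~\eqref{eq:disks} the segment from $2s$
  to~$z$ avoids~$D_-$.  As $f$ has unit gradient and equals $2\ph$
  at~$2s$, we get $|f-2\ph|\leq|z-2s|$.  Moreover
  $d\leq2s+|z-2s|\leq2\ph+|z-2s|$, and $|z-2s|=4\sin b\leq4b$.
\end{proof}

\section{Case A}
\label{sec:a}

\begin{lemma}
  \label{lem:a-upper}
  In case~A we have $\min\{g,h\}\leq\tau(d)$, with strict inequality if
  $d\geq\sqrt2$.
\end{lemma}
\begin{proof}
  Write $\tau=\tau(d)\in[0,2\pi]$ and assume $\min\{g,h\}\geq\tau$.  We
  must show that $h\leq\tau$ and $d<\sqrt2$.  The assumption says that
  \[
    a\leq a_0(\ph):=\frac\pi2-\frac\ph2-\frac\tau4,\qquad
    b\leq b_0(\ph):=\frac\ph2-\frac\tau4 .
  \]
  By the parallelogram law for $z\pm2s$,
  \begin{equation}
    \label{eq:par}
    d^2=8\sin^2a+8\sin^2b-4s^2 .
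  \end{equation}
  Hence $d^2\leq Q(\ph)$, where
  \[
    Q(\ph):=8\sin^2a_0(\ph)+8\sin^2b_0(\ph)-4\sin^2\ph
    =8-8\sin\frac\tau2\,\sin\ph-4\sin^2\ph .
  \]
  The pair $(\ph_d,z_d(\ph_d))$, on the other hand, has $a=a_0(\ph_d)$,
  and $b\geq|b_0(\ph_d)|$ by Lemma~\ref{lem:near}.  For this
  pair,~\eqref{eq:par} gives $d^2\geq Q(\ph_d)$.  Since $Q$ is strictly
  decreasing on $[0,\pi/2]$, we conclude that $\ph\leq\ph_d$.

  In case~A we have $d<2s$, so $\as<\ph\leq\ph_d$, and therefore
  $d<\sqrt2$.  Finally, $|z-2s|\geq2s-d$ implies
  $h\leq u(\ph)\leq u(\ph_d)=\tau$.
\end{proof}

\begin{lemma}
  \label{lem:a-lower}
  For $d<\sqrt2$, the pair $(\ph_d,d)$ is in case~A and has
  $\ell=2\pi+\tau(d)$.
\end{lemma}
\begin{proof}
  Since $\ph_d>\as$, the point $z=d$ lies in both disks, so there is no
  \LSR- or \RSL-path.  We have $g=h=\tau(d)$ and $\nu=0$.  The \LRL-
  and \RLR-paths have length $2\pi+\tau(d)$ by Lemma~\ref{lem:ccc}, and
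  the other two are no shorter by Lemma~\ref{lem:outer}.
\end{proof}

\begin{lemma}
  \label{lem:a-monotone}
  For $0<d\leq\sqrt2$ and small $\varepsilon>0$, we have
  $e(d-\varepsilon)>e(d)$.
\end{lemma}
\begin{proof}
  Follow the pair $(\ph_d+\varepsilon/2,\,r)$ with $r=d-\varepsilon$.
  It lies on the comparison curve for distance~$r$, and has
  $4\sin a=2s+r$ and $4\sin b=2s-r$.  The derivatives with respect
  to~$\varepsilon$ are
  \[
    (g-r)'=\frac{1-c}{\cos a}>0,\qquad (h-r)'=2-\frac{1+c}{\cos b}>0,
  \]
  the second because $4\cos^2b\geq4-s^2>(1+c)^2$.  Both $g-r$ and $h-r$
  start at $e(d)$, so the claim follows from~\eqref{eq:sandwich}.
\end{proof}

\section{Case B}
\label{sec:b}

\begin{lemma}
  \label{lem:b-upper}
  In case~B with $d<2$ and $f>d$, we have $\min\{f,g\}<\tau(d)$.
\end{lemma}
\begin{proof}
  By~\eqref{eq:disks} we have $y>0$ and $c>0$, and by
  Lemma~\ref{lem:rsl} we have $x>0$ and $\ph>0$.  Keep $d$ fixed and
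  decrease both $\ph$ and $\omega$ at unit rate.  Up to a rotation, this
  turns the final heading to the left and changes nothing else.  We stop
  at the first time $T>0$ when $\ph=0$, $\omega=0$, or
  $z\in\partial D_+$.  Primes denote time derivatives before~$T$.

  The point $z$ stays outside the closure of~$D_-$ for times in
  $(0,T)$.  Indeed, whenever $|z+2ic|\leq2$ we have $d<2s$
  by~\eqref{eq:disks}, and then
  \[
    \bigl(|z+2ic|^2\bigr)'=8sc-4d\cos(\ph+\omega)>4c(2s-d)>0 .
  \]
  So~\eqref{eq:df} applies, and with the second equation
  of~\eqref{eq:parts} it gives
  \[
    f'=d\sin(\omega+\zeta)-2s\sin\zeta=2-2\cos(\ph-\zeta)\geq0 .
  \]
  Thus $f>d$ persists.  By Lemma~\ref{lem:rsl} we then have
  $0<\zeta<\ph$, so in fact $f'>0$.  Next,
  $(z+2s)'=-i(z+2s)-2e^{-i\ph}$, so $|z+2s|'=-2\cos(\nu+\ph)$ and
  \[
    g'=2+\frac{2\cos(\nu+\ph)}{\cos a}>0,
  \]
  because $\nu+\ph<\pi-a$ by Lemma~\ref{lem:ccc}.

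  At time $T$ we still have $z\notin D_-$ and $f>d$, and hence $\ph>0$
  and $x>0$.  If $\omega=0$, then~\eqref{eq:disks} forces $z=2s$.  So
  in any case $z\in\partial D_+$, which means that $\ph\leq\as$ and
  $z=z_d(\ph)$.  Here $\min\{f,g\}\leq\tau(d)$ by~\eqref{eq:sandwich},
  and both $f$ and $g$ have strictly increased on the way.
\end{proof}

\begin{lemma}
  \label{lem:b-monotone}
  Consider a normalized pair with $z$ in the closure of~$D_+$, $d>2s$,
  and $\min\{f,g\}>d$.  Then $e(d_1)>\min\{f,g\}-d$ whenever
  $2s<d_1<\min\{d,2\}$.
\end{lemma}
\begin{proof}
  Keep $\ph$ and $\omega$ fixed and decrease the distance to~$d_1$.
  By~\eqref{eq:disks}, the point $z$ moves into~$D_+$ and stays outside
  the closure of~$D_-$.  The quantity $f-d$ does not decrease,
  by~\eqref{eq:df}.  Since $x>0$ by Lemma~\ref{lem:rsl}, $|z+2s|$
  shrinks, so $g-d$ increases.  Now apply Lemma~\ref{lem:b-upper} at
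  distance~$d_1$.
\end{proof}

\begin{lemma}
  \label{lem:b-lower}
  Let $\sqrt2\leq d<2$ and $e(d)>0$.  For small $\varepsilon>0$, the
  pairs $(\ph_d,e^{i\varepsilon}z_d(\ph_d))$ are in case~B and have
  $\omega<\ph_d$.  Their lengths $\ell$ tend to $2\pi+\tau(d)$ as
  $\varepsilon\to0$.
\end{lemma}
\begin{proof}
  Let $\ph=\ph_d\leq\as$.  At $\varepsilon=0$ we have $f=g=\tau(d)>d$.
  Lemmas~\ref{lem:rsl} and~\ref{lem:near} give $\zeta>0$, $y<2-2c$, and
  $x\geq2s>0$, so $\tan\omega<(1-c)/s=\tan(\ph/2)$.  For small
  $\varepsilon>0$ the height $y$ is larger, so by~\eqref{eq:disks} the
  point $z$ lies in $D_+$ and outside the closure of~$D_-$.  Moreover
  $x>0$, $0<\zeta<\ph$, and $\nu\leq\omega<\ph$.

  There is no \LSR-path.  The \RSL- and \LRL-paths have lengths
  $2\pi+f$ and $2\pi+g$, which tend to $2\pi+\tau(d)$.  By
  Lemmas~\ref{lem:outer} and~\ref{lem:near}, the \LSL- and \RSR-paths
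  are no shorter in the limit.

  For the \RLR-path, let $\bar\nu=\pi-\arg(z-2s)\in[0,\pi]$ be the angle
  $\nu$ of the mirror image.  By~\eqref{eq:arcs}, the middle arc is
  $2\pi-2b$ and the outer arcs are $\ph-b\pm\bar\nu$ modulo~$2\pi$.
  Since $z$ is outside the closure of~$D_-$, the mirror image
  of~\eqref{eq:chord} gives $\sin b>\sin(\ph-\bar\nu)$.  Hence
  $\ph-b-\bar\nu<0$, while $\ph-b+\bar\nu<2\pi$.  The length is
  therefore at least $4\pi+2\ph-4b$.  This exceeds $2\pi+g$, because
  $x>0$ implies $b\leq a$.
\end{proof}

\appendix
\section{Appendix}

\paragraph{The value of $\ds$.}
For $\ph<\as$, the quantities on the comparison curve are explicit:
\begin{gather*}
  y=\frac{d^2-4s^2}{4c},\qquad x=\sqrt{d^2-y^2},\qquad
  p=\sqrt{2(d^2-4s^2)},\\
  f=p+2\arctan\frac2p-2\arctan\frac{y+2c}{x},\qquad
  g=2\pi-2\ph-4\arcsin\frac{|z+2s|}{4}.
\end{gather*}
We evaluate them at two points, rounding the results to six decimals:
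\[
  \begin{array}{ll|cccc}
    d & \ph & x & y & f & g\\ \hline
    1.5874 & 0.7239   & 1.566730 & 0.255333 & 1.587452 & 1.587462\\
    1.5875 & 0.723865 & 1.566808 & 0.255478 & 1.587495 & 1.587477
  \end{array}
\]
In the first row $f$ and $g$ both exceed~$d$, so $e(d)>0$
by~\eqref{eq:sandwich}.  In the second row both are less than~$d$, so
\eqref{eq:sandwich} gives $e=0$ at this distance and at slightly
smaller ones.  Hence $1.5874<\ds<1.5875$.

\paragraph{The graph has corners at $\sqrt2$ and $\ds$.}
Let $\Delta\ph$ and $\Delta d$ be increments from
$(\ph,d)=(\pi/4,\sqrt2)$ along the comparison curves.  To first order,
$\Delta v=-4\Delta\ph-\sqrt2\,\Delta d$ on both parts of the curve,
because $g$ depends on $\omega$ only through $\cos\omega$.  For
$\ph\geq\as$ we have $\Delta u=(2-\sqrt2)\Delta\ph+\Delta d$.  For
$\ph\leq\as$ we have $\Delta u=2\Delta\ph$, because in the limit $z-2s$
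has direction $\pi/4$ and is orthogonal to the gradient $e^{-i\pi/4}$
of~$f$.  Setting $\Delta u=\Delta v$ shows that $\tau$ has slope
$(6-2\sqrt2)/(6-\sqrt2)$ to the left of $\sqrt2$, and slope $-\sqrt2/3$
to the right.

For $d$ just below $\ds$, apply the contraction of
Lemma~\ref{lem:b-monotone} to $(\ph_d,z_d(\ph_d))$.  It raises $g-d$ at
rate at least one, and $f-d$ at rate
$1-\cos(\omega+\zeta)\geq1-\cos\omega$.  The angle $\omega$ is bounded
away from zero, since $\ph_d<\as$ at $d=\ds$.  Letting $d$ tend to
$\ds$, we get $e(\ds-\varepsilon)\geq\kappa\varepsilon$ for some
$\kappa>0$ and all small $\varepsilon>0$, whereas $e$ vanishes to the
right of~$\ds$.

\end{document}
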